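\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\ap{^{\langle d\rangle}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The Cauchy problem for non-Abelian Toda-type equations\\ and matrix valued orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all positive solutions of the Toda-type equations that govern matrix valued deformations of matrix valued orthogonal polynomials (MVOPs). The block size, the bandwidth and the time interval are arbitrary, the lattice may be semi-infinite or doubly infinite, and no growth condition is imposed. The solutions are in bijection with pairs of half line spectral measures having suitable exponential moments, and they are given by a Fredholm equation. This yields a converse to the theorem of Dea\~no, Morey and Rom\'an, and the exact interval of existence for every flow of the Toda hierarchy. We illustrate the results with Hermite-type weights.
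\end{abstract}

\section{Introduction}

In the variables of Flaschka and Manakov, the Toda lattice is the system
\begin{equation}\label{eq:toda}
\frac{d}{dt}a_n^2=a_n^2(b_{n-1}-b_n),\qquad \frac{d}{dt}b_n=a_n^2-a_{n+1}^2 .
\end{equation}
On the half line $n\geq0$, with $a_0=0$, it is solved by the recurrence coefficients of the polynomials orthogonal with respect to $e^{-tx}d\mu(x)$, see \cite{Ber,IV}. The same deformation of a matrix weight leads to the non-Abelian Toda lattice, see \cite{IKR}.

Dea\~no, Morey and Rom\'an \cite{DMR} found a much larger family of equations of this kind. Let $\mu$ be a positive measure on $\R$ with infinite support, and let $W$ be an $N\times N$ weight, positive definite $\mu$-a.e., with finite moments. Let $\Lambda$ be a matrix polynomial of degree at most $k$ such that $\Lambda W=W\Lambda^\ast$. Suppose that $W(x;t)=e^{-t\Lambda(x)}W(x)$ has finite moments, and let $P_n(x;t)$ be its monic MVOPs, with squared norms $\mathcal H_n(t)$. Then $P_n\Lambda=\sum_{|j|\leq k}G_j(n;t)P_{n+j}$, and the main theorem of \cite{DMR} states that
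\[
\dot G_m(n;t)=\sum_{j<0}G_j(n;t)G_{m-j}(n+j;t)-\sum_{j>m}G_j(n;t)G_{m-j}(n+j;t),
\]
where $G_j=0$ for $|j|>k$. Let $L$ be the block matrix $L_{n,n+j}=G_j(n;t)$. Write $L^-$ for its strictly lower part, $L^0$ for its block diagonal, and $L^+=L-L^-$. The equations then take the Lax form
\begin{equation}\label{eq:lax}
\dot L=[L,L^+]=[L^-,L].
\end{equation}
By \cite[Proposition 4 and Lemma 6]{DMR}, the matrix $H=\diag(\mathcal H_n)$ satisfies
\begin{equation}\label{eq:pos}
\dot H=-L^0H,\qquad LH=HL^\ast,\qquad \mathcal H_n>0 .
\end{equation}
We call solutions of \eqref{eq:lax}--\eqref{eq:pos} \emph{positive}. For the system \eqref{eq:toda} this only means that $b_n$ is real and $a_n^2>0$.

This theorem produces one solution under a moment hypothesis. It does not say whether the hypothesis is needed or whether there are other solutions. Nor does it cover initial data that do not come from a weight, or the lattice $\Z$.

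Such questions are classical for bounded operators \cite{Ber,DLT}, and finite banded matrices are treated in \cite{AT}. For unbounded data on $\Z$, the strongest results that we know are scalar and concern solutions defined for all real $t$. Kotani, Xu and Zhang \cite{KXZ}, extending a result of Aggarwal, construct the flow of degree $p$ of the Toda hierarchy when both half line spectral measures integrate $e^{c|\lambda|^p}$ for every $c$. Zhang \cite{Zh} proves that for \eqref{eq:toda} this condition, with $p=1$, is necessary and sufficient for a solution on $\R$ to exist, and that this solution is unique.

The goal of this paper is to solve the Cauchy problem for positive solutions completely. Normalize $H(0)=1$, so that $J=L(0)$ is Hermitian, and let $J_r$, $J_\ell$ be the restrictions of $J$ to the right and left half lines. We prove that on \emph{any} interval containing $0$, the positive solutions are in bijection with the pairs of positive semidefinite solutions of the decoupled linear problems
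\[
\dot F_r=-J_rF_r,\qquad \dot F_\ell=J_\ell F_\ell,\qquad F_r(0)=1,\quad F_\ell(0)=1 .
\]
These are Laplace transforms of spectral measures. In particular we obtain the exact interval of existence, uniqueness when $0$ is an interior point, and a description of all solutions when $0$ is an endpoint, where uniqueness can fail. To our knowledge, the first and third of these are new even for \eqref{eq:toda} on $\Z$.

Two ingredients have scalar predecessors in \cite{Zh}. One is the exponential convexity of a tau function, proved through finite sections. The other is a transport equation for Laplace transforms, which is also an analogue of Simon's $A$-equation \cite{Si}. The comparison of moments in \cite{Zh} uses the signs of the entries of a scalar Jacobi matrix and is not available for blocks. We instead solve the transport equation backwards to prove necessity, and use a Fredholm determinant bounded below by $1$ to prove existence.

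Section \ref{sec:spec} collects facts about spectral measures. Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}, and its consequence for MVOPs, Corollary \ref{cor:mvop}. Section \ref{sec:pol} treats the polynomial Toda equations, and Section \ref{sec:ex} gives examples.

\section{Spectral measures and Laplace transforms}\label{sec:spec}

Our matrices have $N\times N$ blocks. They are indexed by sites in $\Z$, in one of the half lines $r=\{n\geq0\}$ and $\ell=\{n<0\}$, or in a finite interval. We say that $X$ has bandwidth $k$ if $X_{nm}=0$ for $|n-m|>k$. On a half line, $X^{[w]}$ is the section of $X$ to the $w$ sites nearest to the end. Vectors $\xi$ are finitely supported, and $X\geq0$ means that $\xi^\ast X\xi\geq0$ for all $\xi$.

Regularity and convergence are understood entrywise, and convergence of functions is uniform on compact sets. The interval $I$ has nonempty interior $I^\circ$ and may contain its endpoints, where derivatives are one-sided. Except in the next lemma, $0\in I$.

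We call a smooth function $g$ \emph{Hankel positive at $t$} if $(g^{(i+j)}(t))_{i,j\geq0}\geq0$. The following facts go back to Bernstein and Widder.

\begin{lem}\label{lem:BW}
Let $g\in C^\infty(I)$.
\begin{enumerate}
\item[(a)] If $g$ is Hankel positive at every point of $I^\circ$, then it is real analytic in $I^\circ$.
\item[(b)] If $g$ is real analytic in $I^\circ$ and Hankel positive at some $t_0\in I^\circ$, then $g(t)=\int e^{-t\lambda}d\nu(\lambda)$ on $I$ for a unique positive measure $\nu$. Moreover $\int|\lambda|^pe^{-t\lambda}d\nu<\infty$ for all $p\geq 0$ and $t\in I$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The even derivatives are nonnegative, so Taylor's formula gives
\[
2g^{(2j)}(t)h^{2j}/(2j)!\leq g(t+h)+g(t-h).
\]
Since $|g^{(2j+1)}|^2\leq g^{(2j)}g^{(2j+2)}$, we get $|g^{(j)}|\leq C^{j+1}j!$ locally in $I^\circ$.

(b) By Hamburger's theorem, the numbers $(-1)^jg^{(j)}(t_0)$ are the moments of a positive measure $e^{-t_0\lambda}d\nu$. By analyticity this measure integrates $\cosh h\lambda$ for small $h$, so the representation holds near $t_0$. The finite endpoints of the interval of convergence of the Laplace transform of a positive measure are singular points \cite[Chapter II, Theorem 5b]{Wi}. Hence the representation holds on $I^\circ$. At an endpoint $t\in I$, Fatou's lemma gives $\int\lambda^{2j}e^{-t\lambda}d\nu\leq g^{(2j)}(t)$, and dominated convergence applies. Uniqueness is the injectivity of the Laplace transform.
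\end{proof}

\begin{definition}
Let $X$ be a Hermitian banded matrix on a half line. A \emph{spectral measure} of $X$ is a matrix of measures $\sigma=(\sigma_{nm})$ such that $\sigma(B)\geq0$ for all Borel sets $B\subset\R$ and $\int\lambda^pd\sigma=X^p$ for $p=0,1,\ldots$. We denote by $\A(X,I)$ the set of spectral measures with
\[
\int|\lambda|^pe^{-t\lambda}\,d\tr\sigma_{nn}(\lambda)<\infty\qquad\text{for all }n,\ p\geq0,\ t\in I .
\]
\end{definition}

\begin{lem}\label{lem:lin}
The map $\sigma\mapsto F(t)=\int e^{-t\lambda}d\sigma$ is a bijection from $\A(X,I)$ onto the set of $C^1$ solutions on $I$ of
\begin{equation}\label{eq:lin}
\dot F=-XF,\qquad F(0)=1,\qquad F\geq0 .
\end{equation}
If $0\in I^\circ$ and $\A(X,I)\neq\emptyset$, or if $X$ is essentially self-adjoint on finitely supported vectors, then $X$ has only one spectral measure.
\end{lem}
\begin{proof}
For a spectral measure, $\int(\lambda\xi-X\xi)^\ast d\sigma\,(\lambda\xi-X\xi)=0$. By the Cauchy--Schwarz inequality, $\lambda\,d\sigma=X\,d\sigma=d\sigma\,X$, and \eqref{eq:lin} follows. Conversely, a solution of \eqref{eq:lin} is smooth and Hermitian, so $XF=FX$ and
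\[
\xi^\ast F^{(i+j)}\xi=((-X)^i\xi)^\ast F\,(-X)^j\xi .
\]
Lemma \ref{lem:BW} and polarization give $\sigma$.

If $0\in I^\circ$ and $\sigma\in\A(X,I)$, each measure $\xi^\ast\sigma\xi$ has an exponential moment, so it is determined by its moments. Finally, for nonreal $z$ the bounded operator $\int(\lambda-z)^{-1}d\sigma$ maps $(X-z)\xi$ to $\xi$. If $X$ is essentially self-adjoint, this determines the operator, and hence $\sigma$.
\end{proof}

Let $I(X)$ be the union of the open intervals $I\ni0$ with $\A(X,I)\neq\emptyset$. By Lemma \ref{lem:lin}, it can be computed from any spectral measure $\sigma$. It is the interior of
\[
\Big\{t:\ \int e^{-t\lambda}d\tr\sigma_{nn}<\infty\text{ for all }n\Big\}
\]
if this interior contains $0$, and it is empty otherwise.

Ordinary sections of $X$ do not distinguish between different spectral measures, so we need other finite approximations. We state the result for the right half line.

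\begin{lem}\label{lem:approx}
Let $X$ have bandwidth $k$ and let $F$ solve \eqref{eq:lin} on $I$. There are finite Hermitian block matrices $X\ap$, $d\geq1$, indexed by at least the sites $0,\ldots,d+k-1$, such that $X\ap_{nm}=X_{nm}$ unless $n,m\geq d$, and $e^{-tX\ap}\to F(t)$ together with the first derivative as $d\to\infty$.
\end{lem}
\begin{proof}
Let $\sigma$ correspond to $F$. Take a dense sequence $t_1=0,t_2,\ldots$ in $I$ that includes the endpoints belonging to $I$. The mean of an integrable function with values in a finite dimensional space is a convex combination of finitely many of its values (Richter's theorem \cite{Ri}). We apply this to the density of $\sigma^{[d+k]}$ with respect to its normalized trace, multiplied by the functions
\[
\lambda^pe^{-t_i\lambda},\qquad p\leq2,\quad i\leq d .
\]
We obtain a finite sum $\sum_a\omega_a\delta_{\lambda_a}$, with matrices $\omega_a\geq0$, which gives these functions the same integrals as $\sigma^{[d+k]}$.

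Since $\sum_a\omega_a=1$, the map $\xi\mapsto(\omega_a^{1/2}\xi)_a$ is an isometry. Complete the image of the standard basis to an orthonormal basis, and let $X\ap$ be the matrix of $\bigoplus_a\lambda_a$ in that basis. If $\xi$ is supported on the sites $n<d$, the first moment shows that the projection of $X\ap\xi$ to the sites $n<d+k$ is $X\xi$. The second moment shows that $\|X\ap\xi\|=\|X\xi\|$. Therefore $X\ap\xi=X\xi$.

Fix $\xi$ and put $g_d(t)=\xi^\ast e^{-tX\ap}\xi$. At each $t_i$, this function and its first two derivatives agree with those of $\xi^\ast F\xi$ for large $d$. The functions $\ddot g_d$ are nonnegative and convex, so they are uniformly bounded on compact subintervals of $I$. The Arzel\`a--Ascoli theorem gives the convergence.
\end{proof}

\section{Positive solutions of the Toda-type equations}\label{sec:main}

\subsection{Symmetry conditions}

A \emph{positive solution on $I$} is a pair of $C^1$ functions $(L,H)$ satisfying \eqref{eq:lax}--\eqref{eq:pos}, with $L$ of bandwidth $k$ and $H$ block diagonal. Such a pair is automatically smooth. We work on $\Z$, and treat the half line as a special case later. Replacing $(L,H)$ by $(E^{-1}LE,E^{-1}HE^{-1})$ with $E=H(0)^{1/2}$, we always assume that
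\[
H(0)=1,\qquad L(0)=J=J^\ast .
\]
The four corners of a matrix $X$ are denoted by $X_\ell,X_{\ell r},X_{r\ell},X_r$. We put $V=J_{r\ell}$, which is supported on $k$ sites on each side of the cut.

Define a block lower unitriangular matrix $R$ by $\dot R=-RL^-$ and $R(0)=1$. Each entry is a finite sum of iterated integrals. We set $U=HR^\ast$ and
\begin{equation}\label{eq:Sigma}
\Sigma_r=R_rU_r=R_rH_rR_r^\ast,\qquad
\Sigma_\ell=U_\ell^{-1}R_\ell^{-1}=(R_\ell^{-1})^\ast H_\ell^{-1}R_\ell^{-1}.
\end{equation}
We also define
\[
\Omega_r=V\Sigma_\ell V^\ast,\qquad \Theta_j=R_r(-L_r)^jU_r ,
\]
and a positive function $\tau$ by
\[
\frac{d^2}{dt^2}\log\tau=\tr(L_{r\ell}L_{\ell r}),\qquad \tau(0)=1,\quad\dot\tau(0)=0 .
\]
By triangularity, all the matrix products in this subsection are finite sums. The definitions and the next lemma also apply to finite matrices, banded or not.

\begin{lem}\label{lem:id}
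We have $L=R^{-1}JR$ and
\begin{equation}\label{eq:recover}
L_r=-R_r^{-1}\dot\Sigma_rU_r^{-1},\quad L_\ell=U_\ell\dot\Sigma_\ell R_\ell,\quad
L_{\ell r}=R_\ell^{-1}V^\ast R_r,\quad L_{r\ell}=U_rVU_\ell^{-1}.
\end{equation}
Moreover $\Theta_0=\Sigma_r$ and
\begin{equation}\label{eq:rec}
\dot\Theta_j=\Theta_{j+1}-\sum_{a+b=j-1}\Theta_a\Omega_r\Theta_b,\qquad j\geq0 .
\end{equation}
\end{lem}
\begin{proof}
The derivative of $RLR^{-1}$ vanishes by \eqref{eq:lax}, so $L=R^{-1}JR$. The $\ell r$ corner of this identity is the third formula in \eqref{eq:recover}, and the fourth follows from $LH=HL^\ast$. By \eqref{eq:pos} we have $H(L^-)^\ast=(L^+-L^0)H$, and hence $\dot U=-L^+U$. Differentiating \eqref{eq:Sigma} now gives the first two formulas.

The $r$ corner of \eqref{eq:lax} is
\[
\dot L_r=[L_r^-,L_r]+L_{r\ell}L_{\ell r}=[L_r^-,L_r]+U_r\Omega_rR_r .
\]
In $\dot\Theta_j$, the last term produces the sum in \eqref{eq:rec}. The remaining terms are
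\[
R_r\big(-L_r^-(-L_r)^j+[L_r^-,(-L_r)^j]-(-L_r)^jL_r^+\big)U_r=\Theta_{j+1}.\qedhere
\]
\end{proof}

The formulas \eqref{eq:Sigma} are block Cholesky factorizations starting at the cut. Thus $J$, $\Sigma_r$ and $\Sigma_\ell$ determine the solution through \eqref{eq:Sigma} and \eqref{eq:recover}.

Let $\rho$ be the reflection $n\mapsto-1-n$. A direct check shows that $(-\rho L^\ast\rho,\ \rho H^{-1}\rho)$ is again a positive solution, with $R$ replaced by $\rho(R^{-1})^\ast\rho$. Up to conjugation by $\rho$, this symmetry exchanges $J_r$ with $-J_\ell$, $\Sigma_r$ with $\Sigma_\ell$, and $V$ with $-V^\ast$. Every statement about the right half line therefore has a \emph{mirror image} on the left.

\subsection{Finite matrices}

Given functions $F_r$, $F_\ell$ and a time $t$, we define two operators on functions on the segment between $0$ and $t$. With oriented integrals,
\begin{equation}\label{eq:K}
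(K_rx)(u)=\int_0^uF_r(u-v)Vx(v)\,dv,\qquad
(K_\ell y)(u)=\int_u^tF_\ell(v-u)V^\ast y(v)\,dv .
\end{equation}
Here all matrices are replaced by their sections to $w\geq k$ sites on each side of the cut. The operators are Hilbert--Schmidt, so $K_rK_\ell$ is of trace class. Because of the support of $V$, the determinant $\det(1+K_rK_\ell)$ does not depend on $w$.

The factorization in the next lemma is the classical solution of the finite Toda flow \cite{Sy}.

\begin{lem}\label{lem:fin}
Let $J$ be a finite Hermitian block matrix whose corner $V$ is supported as above. The factorization $e^{-tJ}=RHR^\ast$ and the formula $L=R^{-1}JR$ give a solution of \eqref{eq:lax}--\eqref{eq:pos} on $\R$ with the following properties.
\begin{enumerate}
\item[(a)] The functions $\tau$ and $\tau\,\xi^\ast\Sigma_r\xi$ are finite sums of real exponentials with nonnegative coefficients.
\item[(b)] We have $\tau\geq1$ and $\tau\det\Sigma_r^{[w]}\geq\exp(-t\tr J_r^{[w]})$.
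\item[(c)] With $F_r(t)=e^{-tJ_r}$ and $F_\ell(t)=e^{tJ_\ell}$, we have $\tau(t)=\det(1+K_rK_\ell)$ and
\begin{equation}\label{eq:fred}
\Sigma_r^{[w]}(t)=\big((1+K_rK_\ell)^{-1}F_r^{[w]}\big)(t).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Put $\Gamma=e^{-tJ}$. Differentiating the factorization gives
\[
-LH=R^{-1}\dot RH+\dot H+H(R^{-1}\dot R)^\ast .
\]
Hence $\dot R=-RL^-$, and \eqref{eq:lax}--\eqref{eq:pos} hold. The matrix $\Sigma_r$ is the Schur complement of $\Gamma_\ell$ in $\Gamma$. We have $\frac{d}{dt}\log\det\Gamma_\ell=-\tr L_\ell$ and $\tr\dot L_\ell=-\tr(L_{r\ell}L_{\ell r})$, so
\[
\tau=e^{t\tr J_\ell}\det\Gamma_\ell .
\]

For $Z=\diag(1_\ell,\Xi)$, with $\Xi$ rectangular, $\det(Z^\ast\Gamma Z)=\det\Gamma_\ell\,\det(\Xi^\ast\Sigma_r\Xi)$. The Cauchy--Binet formula in an eigenbasis of $J$ writes the left side as a sum of exponentials with nonnegative coefficients. If $Z$ is an isometry, the coefficients add up to $1$, and Jensen's inequality gives $\det(Z^\ast\Gamma Z)\geq\exp(-t\tr Z^\ast JZ)$. Taking $\Xi$ empty, equal to $\xi$, or equal to the inclusion of the first $w$ sites proves (a) and (b).

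For (c) we may work without taking sections. Consider the linear system
\[
x'=-J_\ell x-V^\ast y,\qquad y'=-Vx-J_ry,
\]
whose propagator is $\Gamma$. Define
\[
(\alpha\xi)(u)=e^{-uJ_\ell}\xi,\qquad \beta y=\int_0^te^{vJ_\ell}V^\ast y(v)\,dv,\qquad
(Ty)(u)=\int_0^ue^{(v-u)J_\ell}V^\ast y(v)\,dv,
\]
so that $\alpha\beta=T+K_\ell$. The solution with $x(0)=\xi$ and $y(0)=0$ satisfies $y=-K_rx$, $x=\alpha\xi+TK_rx$ and $e^{tJ_\ell}\Gamma_\ell\xi=\xi+\beta K_rx$. The operator $TK_r$ is of trace class and of Volterra type, so $\det(1-TK_r)=1$. Using $\det(1+AB)=\det(1+BA)$, we get
\[
\tau=\det\big(1+\alpha\beta K_r(1-TK_r)^{-1}\big)=\frac{\det(1+K_\ell K_r)}{\det(1-TK_r)}=\det(1+K_rK_\ell).
\]
In particular $1+K_rK_\ell$ is invertible. Next take the solution with $y(0)=\eta$ and $x(t)=0$, which exists because $\Gamma_\ell$ is invertible. It satisfies $y(t)=\Sigma_r(t)\eta$, $x=K_\ell y$ and $y=F_r\eta-K_rx$. This gives \eqref{eq:fred}.
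\end{proof}

\subsection{From solutions to spectral measures}

We first extend the argument of \cite[Theorem 2]{Zh} from $\tau$ to the matrix $\tau\Sigma_r$.

\begin{prop}\label{prop:an}
For every positive solution on $I$, the functions $\Sigma_r$, $\Sigma_\ell$, $L$ and $H$ are real analytic in $I^\circ$.
\end{prop}
\begin{proof}
Let $g$ be $\tau$ or $\tau\,\xi^\ast\Sigma_r\xi$. The differential equations for $L,H,R,\tau$ express each $g^{(j)}(0)$ as a polynomial in finitely many entries of $J$. Any finite number of these derivatives are therefore unchanged when $J$ is replaced by a large finite section. By Lemma \ref{lem:fin}(a), $g$ is Hankel positive at $0$. The same argument applies to $e^{ct}g(t)$ for real $c$.

Now let $t_0\in I^\circ$ and $E=H(t_0)^{1/2}$. The pair
\[
\hat L(t)=E^{-1}L(t_0+t)E,\qquad \hat H(t)=E^{-1}H(t_0+t)E^{-1}
\]
is a normalized positive solution, with $\hat R(t)=E^{-1}R(t_0)^{-1}R(t_0+t)E$. Thus, for some real $c$,
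\[
\tau(t_0+t)=\tau(t_0)e^{ct}\hat\tau(t),\qquad
\Sigma_r(t_0+t)=R_r(t_0)E_r\,\hat\Sigma_r(t)\,E_rR_r(t_0)^\ast .
\]
The vector $E_rR_r(t_0)^\ast\xi$ is finitely supported, so $g$ is Hankel positive at $t_0$. By Lemma \ref{lem:BW}(a), $\tau$ and $\tau\Sigma_r$ are analytic in $I^\circ$. Since $\tau>0$, so is $\Sigma_r$. The mirror image and \eqref{eq:Sigma}--\eqref{eq:recover} give the rest.
\end{proof}

The recursion \eqref{eq:rec} is encoded in the following integral equation for $(t,s)\in I^2$:
\begin{equation}\label{eq:A}
\Phi(t,s)=\Sigma(s)+\int_t^s\!\!\int_v^s\Phi(v,u)\,\Omega(v)\,\Phi(v,v+s-u)\,du\,dv .
\end{equation}
Although the equation is quadratic, its solutions do not blow up.

\begin{lem}\label{lem:A}
Let $\Sigma,\Omega$ be continuous functions on $I$ with values in square matrices of a fixed finite size. Then \eqref{eq:A} has a unique continuous solution on $I^2$. It depends continuously on $(\Sigma,\Omega)$, and it is real analytic in $(I^\circ)^2$ if $\Sigma,\Omega$ are real analytic in $I^\circ$.
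\end{lem}
\begin{proof}
All the arguments in \eqref{eq:A} lie between $t$ and $s$. We may therefore work on a compact interval on which $\|\Sigma\|,\|\Omega\|\leq C$. Put $\Phi_0(t,s)=\Sigma(s)$ and
\[
\Phi_{j+1}(t,s)=\sum_{a+b=j}\int_t^s\!\!\int_v^s\Phi_a(v,u)\,\Omega(v)\,\Phi_b(v,v+s-u)\,du\,dv .
\]
By induction, $\|\Phi_j(t,s)\|\leq c_jC^{2j+1}|s-t|^{2j}/(2j)!$, where $c_j\leq4^j$ is the Catalan number. Hence $\sum_j\Phi_j$ converges uniformly to a solution, which is continuous in the data. For analytic data, the same estimate holds on a convex complex neighbourhood of any compact subinterval of $I^\circ$, with integration along segments.

For two solutions, the supremum $\delta(h)$ of the norm of their difference over $|s-t|\leq h$ satisfies $\delta(h)\leq C'\int_0^h\delta$. Thus $\delta=0$.
\end{proof}

Given a positive solution, let $\Phi_r$ solve \eqref{eq:A} with $\Sigma=\Sigma_r$ and $\Omega=\Omega_r$. Since $\Omega_r$ is supported on $k$ sites, Lemma \ref{lem:A} applies to each section of size $w\geq k$, and the resulting solutions are consistent. Let $\Phi_\ell$ be the mirror image, with $\Sigma=\Sigma_\ell$ and $\Omega=V^\ast\Sigma_rV$. We define
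\begin{equation}\label{eq:map}
F_r(s)=\Phi_r(0,s),\qquad F_\ell(s)=\Phi_\ell(0,s),\qquad s\in I .
\end{equation}

\begin{prop}\label{prop:F}
The functions $F_r$ and $F_\ell$ solve \eqref{eq:lin} on $I$ with $X=J_r$ and $X=-J_\ell$, respectively. For the finite solutions of Lemma \ref{lem:fin}, they are $e^{-sJ_r}$ and $e^{sJ_\ell}$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:an} and Lemma \ref{lem:A}, $\Phi_r$ is analytic in $(I^\circ)^2$. It satisfies $\Phi_r(t,t)=\Sigma_r(t)$ and
\[
\partial_t\Phi_r(t,s)=-\int_t^s\Phi_r(t,u)\,\Omega_r(t)\,\Phi_r(t,t+s-u)\,du .
\]
Expanding in powers of $s-t$, we see that the coefficients of $(s-t)^j/j!$ obey \eqref{eq:rec}. Therefore $\partial_s^j\Phi_r(t,s)|_{s=t}=\Theta_j(t)$ for $t\in I^\circ$.

Since $L_rH_r=H_rL_r^\ast$, we have
\[
\Theta_{i+j}=\big(R_r(-L_r)^i\big)H_r\big(R_r(-L_r)^j\big)^\ast .
\]
Thus $\xi^\ast\Phi_r(t,\cdot)\xi$ is Hankel positive at $s=t$, and Lemma \ref{lem:BW}(b) gives $\Phi_r\geq0$ on $(I^\circ)^2$.

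Also $\Theta_{j+1}=-Y\Theta_j$, where $Y=R_rL_rR_r^{-1}$ is continuous on $I$ and $Y_{nm}=0$ for $m>n+k$. By analyticity,
\[
\Phi_r(t,s)=\Sigma_r(t)-Y(t)\int_t^s\Phi_r(t,u)\,du
\]
on $(I^\circ)^2$. This identity and the inequality $\Phi_r\geq0$ extend to $I^2$ by continuity. Setting $t=0$, where $\Sigma_r=1$ and $Y=J_r$, gives \eqref{eq:lin}. The same argument applies to finite matrices, for which \eqref{eq:lin} has only the exponential solution. The claims about $F_\ell$ are the mirror images.
\end{proof}

\subsection{The Cauchy problem}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $J$ be any Hermitian block matrix of bandwidth $k$ on $\Z$, and let $I\ni0$ be any interval. Through Lemma \ref{lem:lin}, the map \eqref{eq:map} is a bijection
\[
\{\text{positive solutions on }I\text{ with }L(0)=J,\ H(0)=1\}\ \longrightarrow\ \A(J_r,I)\times\A(-J_\ell,I).
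\]
For every pair $(F_r,F_\ell)$ we have $\det(1+K_rK_\ell)\geq1$ on $I$. The corresponding solution is given by \eqref{eq:fred}, its mirror image, and \eqref{eq:Sigma}--\eqref{eq:recover}, and it is real analytic in $I^\circ$. For fixed $k$, the solution and the triple $(J,F_r,F_\ell)$ depend continuously on each other.
\end{theorem}
\begin{proof}
The map is well defined by Proposition \ref{prop:F}, and analyticity is Proposition \ref{prop:an}.

\emph{Injectivity.} Let $T\in I$ with $T>0$. Subtracting \eqref{eq:A} at $t$ and at $0$ gives, for $0\leq t\leq s\leq T$,
\[
\Phi_r(t,s)=F_r(s)-\int_0^t\!\!\int_v^s\Phi_r(v,u)\,V\Phi_\ell(v,v)V^\ast\,\Phi_r(v,v+s-u)\,du\,dv .
\]
Together with its mirror image, this is a closed system for the sections of $\Phi_r,\Phi_\ell$ of size $w\geq k$. Suppose that two solutions have the same $F_r,F_\ell$. Let $\delta(t)$ be the maximum over $s\in[t,T]$ of the norms of the differences of these sections at $(t,s)$. Then $\delta(t)\leq C\int_0^t\delta$, so $\delta=0$. Setting $s=t$ shows that the two solutions have the same $\Sigma_r,\Sigma_\ell$, so they coincide on $[0,T]$. Negative times are treated in the same way.

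\emph{Surjectivity.} Let $F_r,F_\ell$ solve \eqref{eq:lin} for $J_r$ and $-J_\ell$. Lemma \ref{lem:approx} gives finite matrices $J_r\ap$ and $J_\ell\ap$. Join them by $V$ and $V^\ast$ into a Hermitian matrix $J\ap$, and let $(L\ap,H\ap)$ be the solution from Lemma \ref{lem:fin}.

We first show that these solutions converge. After the substitution $u=t\theta$, the operators \eqref{eq:K} act on functions of $\theta\in[0,1]$. They are $C^1$ functions of $t\in I$ with values in the bounded operators on continuous functions. The operators built from $J\ap$ converge to those built from $F_r,F_\ell$, both in this $C^1$ sense and in Hilbert--Schmidt norm. By Lemma \ref{lem:fin}(b) and (c),
\[
\det(1+K_rK_\ell)=\lim_{d\to\infty}\tau\ap\geq1 .
\]
So $1+K_rK_\ell$ is injective. Since $K_rK_\ell$ is compact, $1+K_rK_\ell$ is invertible on continuous functions. It follows that $\Sigma_r\ap$ converges, with its first derivative, to the function $\Sigma_r$ defined by \eqref{eq:fred}.

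The numbers $\tau\ap(t)$ are bounded for each $t$, so Lemma \ref{lem:fin}(b) shows that all sections of $\Sigma_r(t)$ are positive definite. The mirror statements hold for $\Sigma_\ell$. The Cholesky factors in \eqref{eq:Sigma} therefore converge. By \eqref{eq:recover}, $(L\ap,H\ap)$ converges to a pair $(L,H)$ with $\mathcal H_n>0$, $L(0)=J$ and $H(0)=1$.

Next we check that the limit is a positive solution. Suppose that $m>n+k$ and $L\ap_{nm}\neq0$. Since $L\ap$ is conjugate to $J\ap$ by a lower triangular matrix, $J\ap_{pq}\neq0$ for some $p\leq n$ and $q\geq m$. As $q-p>k$, either $p,q\geq d$ or $p,q<-d$, and then the same holds for $n,m$. The case $m<n-k$ follows from the symmetry in \eqref{eq:pos}. Thus the rows and columns of $L\ap$ with index in $[-d,d)$ have bandwidth $k$. Each entry of \eqref{eq:lax}--\eqref{eq:pos} involves a fixed finite number of terms for large $d$, and we can pass to the limit in the integrated equations.

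Finally, $R\ap$ converges to the matrix $R$ of the limit solution, so the matrices \eqref{eq:Sigma} of this solution are the limits $\Sigma_r,\Sigma_\ell$ found above. By Lemma \ref{lem:A} and Proposition \ref{prop:F},
\[
\Phi_r(0,s)=\lim_{d\to\infty}e^{-sJ_r\ap}=F_r(s),
\]
and likewise $\Phi_\ell(0,s)=F_\ell(s)$.

\emph{Continuity.} If the solutions converge, so do $\Sigma_r,\Sigma_\ell$, and Lemma \ref{lem:A} applies. If the triples converge, then $\dot F_r,\dot F_\ell$ converge by \eqref{eq:lin}. The solutions then converge by \eqref{eq:fred} and \eqref{eq:Sigma}--\eqref{eq:recover}, as above.
\end{proof}

Combining the theorem with Lemma \ref{lem:lin} gives the following.

\begin{corollary}[Exact interval of existence]\label{cor:life}
A positive solution on an open interval $I\ni0$ exists if and only if
\[
I\subset I(J_r)\cap I(-J_\ell),
\]
and it is unique. If $J_r$ and $J_\ell$ are essentially self-adjoint, uniqueness also holds when $0$ is an endpoint of $I$.
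\end{corollary}

For \eqref{eq:toda} and $I=\R$, this is the existence and uniqueness theorem of \cite{Zh}.

A matrix $J$ on the half line $n\geq0$ can be extended by zero to $\Z$. Then $V=0$ and $F_\ell=1$, so $\Sigma_r=F_r$ and $\Sigma_\ell=1$. By \eqref{eq:recover}, $L$ remains zero outside the $r$ corner. Hence \emph{the positive solutions on the half line are in bijection with $\A(J,I)$}, through
\begin{equation}\label{eq:half}
\int e^{-t\lambda}d\sigma(\lambda)=RHR^\ast,\qquad L=R^{-1}JR .
\end{equation}
We apply this to the weight $W$ and the polynomial $\Lambda$ of the introduction.

\begin{corollary}[Deformations of the weight]\label{cor:mvop}
Assume that $0\in I^\circ$, or that $\int e^{c|x|}\tr W\,d\mu<\infty$ for some $c>0$. The following are equivalent:
\begin{enumerate}
\item[(i)] there is a positive solution on $I$ with the initial values $G_m(n;0)$, $\mathcal H_n(0)$ given by $W$ and $\Lambda$;
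\item[(ii)] $e^{-t\Lambda}W$ has finite moments of all orders for every $t\in I$.
\end{enumerate}
In this case the solution is unique, and it is given by the MVOPs of $e^{-t\Lambda}W$. If $I$ is open, (ii) is equivalent to $\int\tr(e^{-t\Lambda}W)\,d\mu<\infty$ for all $t\in I$.
\end{corollary}
\begin{proof}
The matrix $W^{-1/2}\Lambda W^{1/2}$ is Hermitian, so $f(\Lambda)W\geq0$ for Borel functions $f\geq0$. The orthonormal polynomials $Q_n=\mathcal H_n(0)^{-1/2}P_n(x;0)$ satisfy $Q_n\Lambda=\sum_mJ_{nm}Q_m$. Therefore
\[
\sigma_{nm}(B)=\int Q_n\,1_B(\Lambda)\,W\,Q_m^\ast\,d\mu
\]
is a spectral measure of $J$. Every matrix polynomial is a left linear combination of the $Q_n$, so $\sigma\in\A(J,I)$ if and only if (ii) holds.

If (ii) holds, the left side of the first formula in \eqref{eq:half} is the Gram matrix of the $Q_n$ for the weight $e^{-t\Lambda}W$. Its factorization is the Gram--Schmidt process, and $L$ is the matrix of multiplication by $\Lambda$ in the resulting basis. This gives (i) and recovers the theorem of \cite{DMR}; this part does not use the assumption of the corollary.

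If (i) holds, then $\A(J,I)\neq\emptyset$. It remains to see that $\sigma$ is the only spectral measure. For $0\in I^\circ$ this is Lemma \ref{lem:lin}. In the other case we show that $J$ is essentially self-adjoint. Suppose that a row vector $g\in L^2(Wd\mu)$ is orthogonal to $p(\Lambda\pm i)$, for one choice of sign and all row polynomials $p$. The vector measure $(\Lambda\pm i)Wg^\ast d\mu$ has vanishing moments. By the Cauchy--Schwarz inequality it also has an exponential moment, so it is zero. Since $\Lambda\pm i$ is invertible a.e., $g=0$.

For the last statement, write $\tr(e^{-t\Lambda}W)=\sum_je^{-t\lambda_j(x)}w_j(x)$, where $\lambda_j(x)$ are the eigenvalues of $\Lambda(x)$, $w_j\geq0$ and $\sum_jw_j=\tr W$. H\"older's inequality bounds the moments at time $t$ in terms of the moments of $W$ and the mass at time $(1+\varepsilon)t$.
\end{proof}

\begin{rmk}
Uniqueness can fail when $0$ is an endpoint. Take $N=1$ and $\Lambda=x$. Stieltjes' weights $x^{-\log x}(1+\theta\sin(2\pi\log x))$ on $(0,\infty)$, with $|\theta|<1$, all have the same moments. They give distinct positive solutions on $[0,\infty)$ with the same initial data.
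\end{rmk}

\begin{rmk}
Positivity cannot be dropped. Let $f$ be a smooth complex function whose Hankel determinants $\Delta_n=\det(f^{(i+j)})_{0\leq i,j<n}$ never vanish. By Sylvester's identity, $a_n^2=\Delta_{n+1}\Delta_{n-1}/\Delta_n^2$ and $b_n=\frac{d}{dt}\log(\Delta_n/\Delta_{n+1})$ solve \eqref{eq:toda} on the half line.

Take $f=e^{t^2/2}+\varepsilon e^{-1/t^2}$. Each $\Delta_n$ is a polynomial in $\varepsilon$ that does not vanish at $\varepsilon=0$. Applying the implicit function theorem to its $\varepsilon$-derivatives, we cover its zeros in $\R\times\C$ by countably many smooth curves. So almost every $\varepsilon\in\C$ gives a solution on $\R$, and all these solutions have the initial data of the Hermite polynomials.
\end{rmk}

\section{Polynomial Toda equations}\label{sec:pol}

Let $v$ be a real polynomial. We consider the system
\begin{equation}\label{eq:pol}
\dot M=[v(M)^-,M],\qquad \dot H=-v(M)^0H,\qquad MH=HM^\ast,\qquad\mathcal H_n>0,
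\end{equation}
for a banded block matrix $M$ on $\Z$. For tridiagonal $M$, the first equation is the polynomial Toda equation of \cite[Section 4]{DMR} for the deformation $e^{-tv(\Lambda)}W$. For scalar Jacobi matrices it is the Toda hierarchy, and the conditions on $H$ can always be met. In this section we only treat open intervals.

\begin{lem}\label{lem:pert}
Let $X$ be Hermitian and banded on a half line, and let $Z$ be Hermitian with finitely many nonzero entries. Then $I(X+Z)=I(X)$.
\end{lem}
\begin{proof}
By symmetry it suffices to prove $I(X)\subset I(X+Z)$. Let $F$ solve \eqref{eq:lin} on $I(X)$. It is holomorphic in the strip $\operatorname{Re}t\in I(X)$. On every section containing the support of $Z$, iteration gives a holomorphic solution in this strip of the Volterra equation
\[
\tilde F(t)=F(t)-\int_0^tF(t-u)Z\tilde F(u)\,du .
\]
Duhamel's formula for formal power series shows that $\tilde F^{(p)}(0)=(-X-Z)^p$. Hence $\xi^\ast\tilde F\xi$ is Hankel positive at $0$. Lemma \ref{lem:BW}(b) and polarization give an element of $\A(X+Z,I(X))$.
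\end{proof}

\begin{theorem}\label{thm:pol}
Let $X$ be Hermitian and banded on $\Z$, let $\sigma^r$ and $\sigma^\ell$ be any spectral measures of $X_r$ and $X_\ell$, and let $I\ni0$ be open. The system \eqref{eq:pol} has a solution on $I$ with $M(0)=X$ and $H(0)=1$ if and only if
\[
\int e^{-tv(\lambda)}d\tr\sigma^r_{nn}<\infty,\qquad\int e^{tv(\lambda)}d\tr\sigma^\ell_{mm}<\infty,\qquad\text{for all }t\in I,\ m<0\leq n .
\]
The solution is unique and real analytic.
\end{theorem}
\begin{proof}
Put $J=v(X)$. The matrix $J_r-v(X_r)$ has finitely many nonzero entries, and the image of $\sigma^r$ under $v$ is a spectral measure of $v(X_r)$. The same holds on the left. By Lemma \ref{lem:pert}, the condition in the theorem says that $I\subset I(J_r)\cap I(-J_\ell)$.

If $(M,H)$ solves \eqref{eq:pol}, then $(v(M),H)$ is a positive solution with initial value $J$, and $M=R^{-1}XR$ as in Lemma \ref{lem:id}. Necessity, uniqueness and analyticity follow from Corollary \ref{cor:life} and Proposition \ref{prop:an}.

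Conversely, let $(L,H)$ be the positive solution with initial value $J$, and put $M=R^{-1}XR$. Then $M$ is analytic, $v(M)=L$ and $\dot M=[L^-,M]$. Moreover $M$ has no more diagonals above the main one than $X$. Using $ML=LM$ and \eqref{eq:pos}, we find that both $MH$ and $HM^\ast$ solve
\[
\dot Z=-L^+Z+Z(L^-)^\ast,\qquad Z(0)=X .
\]
The coefficients are banded, so this equation determines all derivatives at $0$. By analyticity $MH=HM^\ast$, and in particular $M$ is banded.
\end{proof}

For scalar Jacobi matrices, $\sigma_{nn}$ is a polynomial multiple of the usual spectral measure, so only the latter has to be tested. Taking $I=\R$ shows that the sufficient condition of \cite{KXZ} is also necessary for each flow of the hierarchy, and that the solutions constructed there are the only ones.

\section{Deformed Hermite-type polynomials and other examples}\label{sec:ex}

Let $A$ be an $N\times N$ matrix supported on the first subdiagonal, and let $W(x)=e^{-x^2}e^{xA}e^{xA^\ast}$ on $\R$. For real polynomials $q_1,\ldots,q_N$, the matrix polynomial
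\[
\Lambda(x)=e^{xA}\diag(q_1(x),\ldots,q_N(x))\,e^{-xA}
\]
satisfies $\Lambda W=W\Lambda^\ast$, and
\[
e^{-t\Lambda}W=e^{xA}\diag\big(e^{-x^2-tq_j(x)}\big)e^{xA^\ast}.
\]
The weight $W$ has an exponential moment and $e^{\pm xA}$ are polynomials. By Corollary \ref{cor:mvop}, a positive solution on $I$ exists if and only if
\[
\lim_{|x|\to\infty}\big(x^2+tq_j(x)\big)=+\infty\qquad\text{for all }j\text{ and all }t\in I,
\]
and it is unique.

The choice $q_j=j$ gives the Casimir operator $\mathcal C$ of \cite[Section 5]{DMR}. For $\Lambda=x^p\mathcal C$, the maximal interval is $\R$ if $p\leq1$, it is $(-1/N,\infty)$ if $p=2$, and it is $[0,\infty)$ if $p\geq4$ is even. If $p\geq3$ is odd, there is no positive solution on any interval containing $0$.

We finish with the scalar lattice \eqref{eq:toda} on $\Z$, with $a_n(0)=|n|$ for large $|n|$. Suppose first that $b_n(0)=2n+1$ for large $|n|$. Up to reflection and the signs of the off-diagonal entries, both $J_r$ and $-J_\ell$ are finite perturbations of the Jacobi matrix of the Laguerre weight $e^{-\lambda}$ on $(0,\infty)$. By Lemma \ref{lem:pert} and Corollary \ref{cor:life}, the maximal open interval of existence is $(-1,\infty)$. If instead $b_n(0)=|2n+1|$ for large $|n|$, it is $(-1,1)$. In both cases the answer does not depend on the finitely many remaining coefficients.

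\end{document}
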